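\documentclass{birkjour}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ima}{\mathrm{Im}\,}
\newcommand{\rea}{\mathrm{Re}\,}

\begin{document}
\title[Optimal bounds for most wavenumbers]{Integral equations for scattering by\\ general compact obstacles:\\ optimal bounds for most wavenumbers}
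\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sound-soft scattering at wavenumber $k$ by an arbitrary compact obstacle in $\R^n$ can be recast as a first kind integral equation $A_k\phi=g$ on a compact set $\Gamma$. Chandler-Wilde and Sadeghi (arXiv:2601.19456) bounded $\|A_k^{-1}\|$ by cut-off resolvent norms, and deduced that $\|A_k^{-1}\|=O(k^{2n+2+\delta})$ outside a set of wavenumbers of arbitrarily small measure. We sharpen their resolvent bound to a formula that determines $\|A_k^{-1}\|$ up to an additive error of one, and use it to find the optimal exponents. Outside a set of arbitrarily small measure: (i) $\|A_k^{-1}\|=o(k^{n+1})$ for every $\Gamma$, and no smaller rate holds for all $\Gamma$; (ii) $\|A_k^{-1}\|=O(k^{d+1+\delta})$ if $\partial\Gamma$ has upper box dimension at most $d$, and $d+1$ is optimal for each $d\in(n-2,n]$; (iii) the cut-off resolvent is $O(k^{n-1}\log^{1+\delta}k)$, in place of the known $O(k^{2n+\delta})$. For a certain Lipschitz obstacle (iii) fails with $\delta=0$; this determines the sharp exponent in a theorem of Lafontaine, Spence and Wunsch. We also show that the optimal exponent for the inverse of the single-layer operator on a Lipschitz boundary is $n$.
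\end{abstract}

\subjclass{Primary 45B05, 35P25; Secondary 31B15, 78A45, 28A80}
\keywords{Helmholtz equation, integral equation, trapping, resolvent, Herglotz function, capacity}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is the high-frequency conditioning of an integral equation (IE) for sound-soft scattering. Let $n\geq2$, and let $O\subset\R^n$ be a non-empty compact set whose complement $\Omega$ is connected. Given a wavenumber $k>0$ and an incident field $u^i$, the scattered field is the outgoing solution of
\[
\Delta u+k^2u=0\quad\mbox{in }\Omega,\qquad u+u^i\in H^{1,\mathrm{loc}}_0(\Omega).
\]

Caetano et al \cite{Cae} reduced this problem to an IE without assuming any regularity of $O$. Fix a compact set $\Gamma$ with
\begin{equation}\label{eq:Gam}
\partial O\subset\Gamma\subset O,
\end{equation}
and write $\Gamma^c:=\R^n\setminus\Gamma$ and $\Omega_-:=O\setminus\Gamma$. Let $\cA_k$ be convolution with the outgoing fundamental solution of $-\Delta-k^2$, and let $H^{-1}_\Gamma$ consist of the elements of $H^{-1}(\R^n)$ supported in $\Gamma$. Then $u=\cA_k\phi$ solves the scattering problem whenever $\phi\in H^{-1}_\Gamma$ satisfies
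\begin{equation}\label{eq:ie}
A_k\phi:=P(\chi\cA_k\phi)=-P(\chi u^i).
\end{equation}
Here $\chi\in C_0^\infty(\R^n)$ equals one near $\Gamma$, and $P$ is a projection on $H^1(\R^n)$ whose kernel is the closure of $C_0^\infty(\Gamma^c)$. The operator $A_k$ is an isomorphism onto the range of $P$ exactly when $k$ lies outside the discrete set
\[
\Sigma:=\{k>0:k^2\mbox{ is a Dirichlet eigenvalue of $-\Delta$ in }\Omega_-\},
\]
which is empty if $\Gamma=O$; see \cite[Thm.~3.4]{Cae} and \cite[Thm.~4.5]{CWS}. When $\Gamma$ is a Lipschitz boundary, \eqref{eq:ie} is equivalent to the usual equation for the single-layer boundary integral operator (BIO) $S_k$.

The dependence of $A_k$ on $k$ was first studied by Chandler-Wilde and Sadeghi \cite{CWS}. Their main theorem bounds $\|A_k^{-1}\|$ by $k^2$ times the norm of a cut-off resolvent. The cut-off resolvent of $\Omega$ is $O(k^{-1})$ for star-shaped obstacles \cite{CWM}. It grows at most exponentially for smooth ones \cite{Burq}, and in general it can grow arbitrarily fast along a sequence \cite{CWS0}. Lafontaine, Spence and Wunsch \cite{LSW} discovered that, for Lipschitz $O$, it is nevertheless $O(k^{5n/2+\delta})$ \emph{for most wavenumbers}, by which we mean outside a set of arbitrarily small measure. Using a refinement of this result, \cite{CWS} shows that $\|A_k^{-1}\|=O(k^{2n+2+\delta})$ for most wavenumbers, for every $\Gamma$.

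Our contribution is to determine the correct exponents in these statements. They are $n+1$ for $A_k^{-1}$ on general compact sets, $d+1$ when $\partial\Gamma$ has box dimension $d\in(n-2,n]$, $n$ for $S_k^{-1}$, and $n-1$ for the resolvent. In each case we prove an upper bound and construct an obstacle showing that the exponent cannot be lowered.

The results are stated, and compared with the literature, in \S\ref{sec:two}. Section \ref{sec:fs} collects notation and standard facts. In \S\ref{sec:formula} we express $A_k^{-1}$ through the Dirichlet resolvent. The upper bounds are proved in \S\ref{sec:upper} and the lower bounds in \S\ref{sec:lower}. The single-layer BIO is treated in \S\ref{sec:slp2}.

\section{The main results and their significance}\label{sec:two}

We state the bounds on $A_k^{-1}$ and on the resolvent in \S\ref{sec:main}, relate them to earlier work in \S\ref{sec:sig}, and turn to $S_k$ in \S\ref{sec:slp}. All proofs are postponed to later sections.

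\subsection{The main results}\label{sec:main}

For $t>0$ let $H^s_t$ be $H^s(\R^n)$ with the norm given by
\[
\|u\|_{s,t}^2:=\int_{\R^n}(t^2+|\xi|^2)^s|\hat u(\xi)|^2\,\rd\xi,
\]
the Fourier transform being unitary. Let $V:=\widetilde H^1(\Gamma^c)$ be the closure of $C_0^\infty(\Gamma^c)$ in $H^1(\R^n)$. Let $W_t$ be its orthogonal complement in $H^1_t$, $P_t$ the orthogonal projection onto $W_t$, and $J_t:W_t\to L^2(\R^n)$ the embedding. As in \cite{CWS}, $A_{t,k}$ denotes $A_k$ with $P=P_t$, and $\|A_{t,k}^{-1}\|_t$ is the norm of $A_{t,k}^{-1}:W_t\to H^{-1}_t$. The choice of most interest is $t=k$.

Let $L$ be the Dirichlet realisation of $-\Delta$ in $L^2(\Gamma^c)$ and $\cR(z):=(L-z)^{-1}$. Functions of $L$ are regarded as operators on $L^2(\R^n)$ that vanish on $L^2(\Gamma)$. For bounded measurable $S\subset\Gamma^c$ and $k\in(0,\infty)\setminus\Sigma$ put
\[
C_k[S]:=\|1_S\cR(k^2+\ri0)1_S\|_{L^2\to L^2}.
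\]
Here and in \eqref{eq:two} the limit is that of the whole product; it exists in norm, as we check in \S\ref{sec:formula}. For $k\in\Sigma$ we give $C_k[S]$ and $\|A_{t,k}^{-1}\|_t$ the value $\infty$. For $R>R_\Gamma:=\max_\Gamma|x|$ and $B_R:=\{|x|<R\}$, the usual cut-off resolvent norm $C_{k,R}(\Omega)$ equals $C_k[\Omega\cap B_R]$ when $k\notin\Sigma$. In this notation the main theorem of \cite{CWS}, Theorem 2.3 there, states that
\begin{equation}\label{eq:old}
\|A_{k,k}^{-1}\|_k\leq Ck^2\big(C_{k,R}(\Omega)+C_k[\Omega_-]\big),\qquad k\in[k_0,\infty)\setminus\Sigma .
\end{equation}

The first result identifies the part of the resolvent that controls $A_k^{-1}$. Throughout, $c_n$ denotes a positive constant that depends only on $n$ and may change between occurrences, and
\[
\Gamma_r:=\{x\in\R^n:0<\dist(x,\Gamma)<r\}.
\]

\begin{theorem}\label{thm:formula}
For every $k\in(0,\infty)\setminus\Sigma$,
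\begin{equation}\label{eq:two}
\Big|\,\|A_{k,k}^{-1}\|_k-4k^4\|J_k^*\cR(k^2+\ri0)J_k\|\,\Big|\leq1,
\end{equation}
and, for every $r>0$,
\begin{equation}\label{eq:layer}
\|A_{k,k}^{-1}\|_k\leq c_n\big(1+(kr)^{-1}\big)^4\big(1+k^2C_k[\Gamma_r]\big).
\end{equation}
\end{theorem}

Since $C_{k,R}(\Omega)\geq c/k$ for $k\geq k_0$ (see \cite[\S2.1]{CWS}), the choice $r=R-R_\Gamma$ recovers \eqref{eq:old}. The choice $r=1/k$ shows that the resolvent is needed only within a wavelength of $\Gamma$, and that the constant is independent of $\Gamma$.

Our central estimate controls the distribution function of $k\mapsto\|A_{k,k}^{-1}\|_k$. We write $m$ for Lebesgue measure on $\R$ and $|S|$ for the volume of $S\subset\R^n$. Let $C^\infty_{0,\Gamma}$ be the set of functions in $C_0^\infty(\R^n)$ that equal one near $\Gamma$, and define the normalised capacity
\begin{equation}\label{eq:F}
F(t):=\inf_{\psi\in C^\infty_{0,\Gamma}}\int_{\Gamma^c}\big(t^{-2}|\nabla\psi|^2+|\psi|^2\big)\,\rd x,\qquad t>0.
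\end{equation}
This function is non-increasing, and $0\leq F(t)\leq c_n|\Gamma_{1/t}|$ (see \S\ref{sec:fs}).

\begin{theorem}\label{thm:main}
For all $K,\tau>0$,
\begin{equation}\label{eq:weakA}
m\big\{k\in[K,2K]:\|A_{k,k}^{-1}\|_k>29+\tau\big\}\leq\frac{c_nK^{n+1}}{\tau}\big(F(K)-F(2K)\big),
\end{equation}
and, for every bounded measurable $S\subset\Gamma^c$,
\begin{equation}\label{eq:weakR}
m\big\{k\in[K,2K]:C_k[S]>K^{-2}+\tau\big\}\leq\frac{c_nK^{n-1}|S|}{\tau}.
\end{equation}
\end{theorem}

The differences $F(K)-F(2K)$ telescope over dyadic intervals. For this reason the next corollary, which holds for every $O$ and $\Gamma$, loses neither a power $k^\delta$ nor a logarithm.

\begin{corollary}\label{cor:gen}
Given $k_0,\eps>0$, there is a set $E$ with $m(E)\leq\eps$ such that
\[
\|A_{k,k}^{-1}\|_k\leq29+c_n\eps^{-1}|\Gamma_{1/k_0}|\,k^{n+1},\qquad k\in[k_0,\infty)\setminus E,
\]
and $\|A_{k,k}^{-1}\|_k=o(k^{n+1})$ as $k\to\infty$ outside $E$.
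\end{corollary}

More is true if, for some $d\in[0,n)$,
\begin{equation}\label{eq:dim}
|\Gamma_r|=O(r^{n-d})\quad\mbox{as }r\to0.
\end{equation}
This holds if $\partial\Gamma$ can be covered by $O(r^{-d})$ balls of radius $r$, and so for every compact $d$-set. It holds with $d=n-1$ if $O$ is the closure of a Lipschitz domain and $\Gamma$ is $O$ or $\partial O$.

\begin{corollary}\label{cor:dim}
Given $k_0,\eps,\delta>0$ and $R>R_\Gamma$, there are $C>0$ and a set $E$ with $m(E)\leq\eps$ such that
\begin{equation}\label{eq:res}
C_{k,R}(\Omega)\leq Ck^{n-1}\log^{1+\delta}(2+k),\qquad k\in[k_0,\infty)\setminus E,
\end{equation}
and, if \eqref{eq:dim} holds,
\begin{equation}\label{eq:Adim}
\|A_{k,k}^{-1}\|_k\leq Ck^{d+1}\log^{1+\delta}(2+k),\qquad k\in[k_0,\infty)\setminus E.
\end{equation}
\end{corollary}

Bounds on the condition number of $A_{k,k}$ follow on multiplying by $k$, because $\|A_{k,k}\|_k\leq Ck$ for $k\geq k_0$ \cite[Prop.~2.1]{CWS}.

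The last two theorems show that no exponent in these corollaries can be reduced, even if $E$ is only required to have finite measure.

\begin{theorem}\label{thm:sharp}
\emph{(i)} Let $\omega:(0,\infty)\to(0,\infty)$ tend to zero at infinity. There is a compact $O$ with connected complement such that, for $\Gamma=O$,
\[
m\big\{k\geq2:\|A_{k,k}^{-1}\|_k\geq C\omega(k)k^{n+1}\big\}=\infty\quad\mbox{for every }C>0.
\]
\emph{(ii)} Let $n-2<d<n$. There are $c>0$ and a compact $O$ with connected complement, which can be covered by $O(r^{-d})$ balls of radius $r$ as $r\to0$, such that, for $\Gamma=O$,
\[
m\big\{k\geq2:\|A_{k,k}^{-1}\|_k\geq ck^{d+1}(\log k)^{-n}\big\}=\infty.
\]
\end{theorem}

For Lipschitz obstacles even the power of the logarithm is right: \eqref{eq:res}, and \eqref{eq:Adim} with $d=n-1$, are false for $\delta=0$.

\begin{theorem}\label{thm:lip}
For each $n\geq2$ there is a set $O\subset\R^n$, the closure of a bounded Lipschitz domain, which has connected complement and the following property. For every $\Gamma$ satisfying \eqref{eq:Gam}, every $R>R_\Gamma$ and every $C>0$, both of the sets
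\[
\{k\geq2:\|A_{k,k}^{-1}\|_k\geq Ck^n\log k\},\qquad\{k\geq2:C_{k,R}(\Omega)\geq Ck^{n-1}\log k\}
\]
have infinite measure.
\end{theorem}

\subsection{Significance and relation to earlier work}\label{sec:sig}

The condition number governs the sensitivity of \eqref{eq:ie} to its data and the quasi-optimality constant of least squares discretisations; see \cite[\S2.2]{CWS}. The table lists exponents of $k$ that are valid for most wavenumbers, ignoring arbitrarily small losses. The earlier values are the best that we know of.

\begin{center}
\begin{tabular}{llcc}
\hline
Quantity & Geometry & Earlier & Here\\ \hline
$\|A_{k,k}^{-1}\|_k$ & compact & $2n+2$ & $n+1$\\
$\|A_{k,k}^{-1}\|_k$ & \eqref{eq:dim} holds & $2n+2$ & $d+1$\\
$C_{k,R}(\Omega)$ & compact & $2n$ & $n-1$\\
$\|S_k^{-1}\|$ & Lipschitz boundary & $2n+2$ & $n$\\
$\|S_k^{-1}\|$ & Lipschitz screen & $2n+4$ & $n$\\ \hline
\end{tabular}
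\end{center}

\noindent The earlier values in the first, second and last rows are from \cite[Cors.~2.8, 2.16]{CWS}. Those in the other two rows come from a companion paper by the same authors, and we quote them from the account in \cite[\S2.1, \S2.3]{CWS}.

\begin{remark}[\bf The resolvent for most wavenumbers]
In \cite{LSW} the exponent is $5n/2+\delta$ for Lipschitz obstacles, and one less for $C^{1,\sigma}$ obstacles. The proof counts resonances and uses the semiclassical maximum principle. The sharp exponent is left open in \cite[\S1.2]{LSW}, where a lower bound of order $k^{n-2}$ is obtained under a hypothesis on the distribution of quasimodes. By \eqref{eq:res} and Theorem \ref{thm:lip}, the sharp exponent is $n-1$. The order $k^{n-2}$ also has a meaning here: by \eqref{eq:weakR}, $C_{k,R}(\Omega)=O(K^{n-2}/\eps)$ on all but a fraction $\eps$ of $[K,2K]$. We do not decide whether $n-1$ remains optimal among $C^\infty$ obstacles.
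\end{remark}

\begin{remark}[\bf Why \eqref{eq:old} does not suffice]
Inserting \eqref{eq:res} and its analogue for $\Omega_-$ into \eqref{eq:old} gives $k^{n+1}\log^{1+\delta}k$, whatever the dimension of $\partial\Gamma$. For the obstacle of Theorem \ref{thm:lip} with $\Gamma=O$, the right side of \eqref{eq:old} exceeds the left by a factor of at least $k/\log k$ on a set of infinite measure.
\end{remark}

\begin{remark}[\bf Sources of the methods]
The identity behind Theorem \ref{thm:formula} is of a type familiar for Dirichlet-to-Neumann maps and Weyl functions (e.g., \cite{BL}). Lifting the data by means of a coercive problem is also the starting point in \cite{Spence,CWS}.

The weak-type inequality of Lemma \ref{lem:weak} is known, up to the constant; see Naboko \cite{Nab} and Aizenman et al \cite[\S1.3, App.~C]{AENSS}. The latter authors apply it to cut-off resolvents of Schr\"odinger operators. We include a proof by determinants, a device that goes back to de Branges and to Birman and Entina (see \cite[Ch.~6]{Yaf}). The bound \eqref{eq:weakR} is a short deduction from this lemma. The additional ingredient in \eqref{eq:weakA} is the capacitary estimate of Lemma \ref{lem:trace}.

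Quasimodes are used in \cite{Bet,CWS} to bound inverses of integral operators from below along sequences of wavenumbers. The perforated cubes in the proof of Theorem \ref{thm:sharp}(i) are those of \cite{CWS0}. Lemma \ref{lem:quasi} is what lets us pass from sequences to sets of the right measure.
\end{remark}

\begin{remark}[\bf Second kind equations]
For Lipschitz $\Omega$, the inverse of the standard combined-field BIO has $L^2$ norm at most $Ck^{3/2}C_{k,R}(\Omega)$ for $k\geq k_0$ \cite[Lemma 6.2]{CSGS}. By \eqref{eq:res} this is $O(k^{n+1/2}\log^{1+\delta}k)$ for most wavenumbers. The exponent recorded in \cite[\S2.2]{CWS} is $2n+3/2+\delta$.
\end{remark}

\subsection{Implications for the single-layer BIO}\label{sec:slp}

Passing from wavenumber-dependent to standard norms costs a factor $k^2$ in \cite{CWS}. In bounds for most wavenumbers this loss can be avoided. Put $\ell_2(k):=\log(2+k)$, and $\ell_n(k):=1$ for $n\geq3$.

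\begin{proposition}\label{prop:std}
For all $K,\tau>0$,
\[
m\big\{k\in[K,2K]:\|A_{1,k}^{-1}\|_1>\tau\big\}\leq\frac{c_nK^{n+1}\ell_n(K)\,|\Gamma\cup\Gamma_{1/K}|}{\tau}.
\]
\end{proposition}

In the next result $S_k$ maps $H^{-1/2}(\Gamma)$ to $H^{1/2}(\Gamma)$ for a boundary, and $\widetilde H^{-1/2}(U)$ to $H^{1/2}(U)$ for a screen $U$. The norms do not depend on $k$.

\begin{corollary}\label{cor:Sk}
Let $\Gamma=\partial O$, with $O$ the closure of a Lipschitz domain, or let $\Gamma=O=\overline U$, with $U$ a Lipschitz screen as defined in \cite[\S3.3]{CWS}. Given $k_0,\eps,\delta>0$, there are $C>0$ and a set $E$ with $m(E)\leq\eps$ such that
\[
\|S_k^{-1}\|\leq Ck^n\ell_n(k)\log^{1+\delta}(2+k),\qquad k\in[k_0,\infty)\setminus E.
\]
On the boundary of the obstacle of Theorem \ref{thm:lip}, for every $C>0$, $\|S_k^{-1}\|\geq Ck^n\log k$ on a set of infinite measure.
\end{corollary}

\section{Function spaces and other preliminaries}\label{sec:fs}

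We write $(\cdot,\cdot)$ for the inner product of $L^2(\R^n)$, linear in the first argument, and $\langle\cdot,\cdot\rangle$ for its extension to $H^{-1}_t\times H^1_t$. This pairing makes $H^{-1}_t$ isometric to the dual of $H^1_t$, and $H^{-1}_\Gamma$ is the annihilator of $V$. For $z\in\C$ and $u,v\in H^1(\R^n)$ let
\[
b_z(u,v):=(\nabla u,\nabla v)-z(u,v)=\langle-(\Delta+z)u,v\rangle .
\]
The inner product of $H^1_t$ is $(\cdot,\cdot)_{1,t}=b_{-t^2}$. Hence $\|J_t\|\leq1/t$, and each $g\in W_t$ satisfies $\Delta g=t^2g$ in $\Gamma^c$. If $\psi\in C^\infty_{0,\Gamma}$ and $g\in H^1(\R^n)$, then $(1-\psi)g\in V$.

Mollifying the indicator function of $\{\dist(\cdot,\Gamma)<r/2\}$ at scale $r/4$ gives $\psi_r\in C^\infty_{0,\Gamma}$, supported in $\Gamma\cup\Gamma_r$, with
\begin{equation}\label{eq:psi}
0\leq\psi_r\leq1,\qquad|\nabla\psi_r|\leq c_nr^{-1},\qquad|\Delta\psi_r|\leq c_nr^{-2}.
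\end{equation}
Taking $\psi=\psi_{1/t}$ in \eqref{eq:F} shows that $F(t)\leq c_n|\Gamma_{1/t}|$.

The Dirichlet heat kernel $p_s(x,y)$ of an arbitrary open set, here $\Gamma^c$, is symmetric. Extended by zero, it satisfies \cite[\S2.1]{Dav}
\begin{equation}\label{eq:heat}
0\leq p_s(x,y)\leq p^0_s(x,y):=(4\pi s)^{-n/2}\re^{-|x-y|^2/(4s)}.
\end{equation}

Finally, let $p\geq0$ be harmonic in $\C_+:=\{\ima z>0\}$, and put $p_*(x):=\liminf_{\eta\to0^+}p(x+\ri\eta)$. The Herglotz representation of $p(\cdot+\ri\eta)$ and Fatou's lemma give
\begin{equation}\label{eq:poisson}
p(x_0+\ri y)\geq\frac1\pi\int_\R\frac{y\,p_*(x)}{(x-x_0)^2+y^2}\,\rd x,\qquad x_0\in\R,\ y>0.
\end{equation}

\section{The inverse of $A_k$ and the Dirichlet resolvent}\label{sec:formula}

In this section we extend the IE to complex wavenumbers, compute its inverse there, and deduce Theorem \ref{thm:formula}.

For $z\in\C_+$ let $\lambda=\sqrt z\in\C_+$ and $\cA_\lambda:=(-\Delta-z)^{-1}:H^{-1}(\R^n)\to H^1(\R^n)$. Put $A_{t,\lambda}\phi:=P_t(\chi\cA_\lambda\phi)=P_t\cA_\lambda\phi$ for $\phi\in H^{-1}_\Gamma$. This operator is a bijection onto $W_t$. Indeed, given $g\in H^1(\R^n)$, the substitution $u=\cA_\lambda\phi$ turns $A_{t,\lambda}\phi=P_tg$ into the problem
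\begin{equation}\label{eq:bvp}
u-g\in V,\qquad b_z(u,v)=0\quad\mbox{for all }v\in V,
\end{equation}
which is uniquely solvable by the Lax--Milgram lemma. Define
\[
q_z(g_1,g_2):=\langle A_{t,\lambda}^{-1}P_tg_1,g_2\rangle,\qquad g_1,g_2\in H^1(\R^n),
\]
for $z\in\C_+$, and also for $z=k^2$, $\lambda=k\in(0,\infty)\setminus\Sigma$. The density $A_{t,\lambda}^{-1}P_tg_1$ is the unique $\phi\in H^{-1}_\Gamma$ with $\chi\cA_\lambda\phi-g_1\in V$. So $q_z$ is independent of $t$, and depends on its arguments only modulo $V$. Let $Q_t(z)$ be the operator on $W_t$ that represents $q_z$. Then
\begin{equation}\label{eq:norm}
\|A_{t,k}^{-1}\|_t=\sup_{g_1,g_2\in H^1(\R^n)\setminus\{0\}}\frac{|q_{k^2}(g_1,g_2)|}{\|g_1\|_{1,t}\|g_2\|_{1,t}}=\|Q_t(k^2)\|.
\end{equation}
In particular, $\|A_{t,k}^{-1}\|_t$ is a non-increasing function of $t$.

\begin{lemma}\label{lem:rep}
Let $z\in\C_+$. Suppose that $g_1,g_2\in H^1(\R^n)$ are such that $f_1:=((\Delta+z)g_1)|_{\Gamma^c}$ and $f_2:=((\Delta+\bar z)g_2)|_{\Gamma^c}$ lie in $L^2(\Gamma^c)$. Then
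\begin{equation}\label{eq:rep}
q_z(g_1,g_2)=b_z(g_1,g_2)-(\cR(z)f_1,f_2).
\end{equation}
Consequently, for $t>0$,
\begin{equation}\label{eq:Q}
Q_t(z)=I-(z+t^2)J_t^*J_t-(z+t^2)^2J_t^*\cR(z)J_t.
\end{equation}
\end{lemma}
\begin{proof}
The solution of \eqref{eq:bvp} with $g=g_1$ is $u=g_1+\cR(z)f_1$, and $q_z(g_1,g_2)=b_z(u,g_2)$. We have $b_z(v,g_2)=-(v,f_2)$ for $v\in C_0^\infty(\Gamma^c)$, and so for $v\in V$. Taking $v=\cR(z)f_1$ gives \eqref{eq:rep}. If $g_1,g_2\in W_t$, then $f_1=(z+t^2)g_1$ and $f_2=(\bar z+t^2)g_2$ in $\Gamma^c$. As $b_z(g_1,g_2)=(g_1,g_2)_{1,t}-(z+t^2)(g_1,g_2)$, we obtain \eqref{eq:Q}.
\end{proof}

\begin{lemma}\label{lem:lap}
Let $k\in(0,\infty)\setminus\Sigma$, $t>0$, and let $S\subset\Gamma^c$ be bounded and measurable. As $z\to k^2$ in $\C_+$, $Q_t(z)\to Q_t(k^2)$ in norm, and $J_t^*\cR(z)J_t$ and $1_S\cR(z)1_S$ converge in norm.
\end{lemma}
\begin{proof}
Choose $\chi\in C^\infty_{0,\Gamma}$ equal to one on $S$; the operators $A_{t,\lambda}$ do not depend on this choice. By the limiting absorption principle for the free Laplacian \cite[Thm.~4.1]{Ag}, $\chi\cA_\lambda\chi\to\chi\cA_k\chi$ in norm as maps $L^2\to H^2$. The kernels are symmetric, so the same holds for $H^{-2}\to L^2$, and by interpolation for $H^{-1}\to H^1$. Thus $A_{t,\lambda}\to A_{t,k}$. The limit is invertible, so the inverses converge too. This proves the first claim, and the second follows from \eqref{eq:Q}. The third follows from
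\[
\cR(z)f=\cA_\lambda f-\cA_\lambda A_{t,\lambda}^{-1}P_t(\chi\cA_\lambda f),\qquad f\in L^2(\R^n),
\]
which holds because the right side is in $V$ and solves $-(\Delta+z)u=f$ in $\Gamma^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Put $t=k$ in \eqref{eq:Q} and let $z\to k^2$. Since $0\leq k^2J_k^*J_k\leq I$, we have $\|I-2k^2J_k^*J_k\|\leq1$, and \eqref{eq:two} follows from \eqref{eq:norm}.

Now let $g_1,g_2$ be unit vectors in $W_k$. Apply \eqref{eq:rep} to $\psi_rg_1$ and $\psi_rg_2$, which equal $g_1$ and $g_2$ modulo $V$. The corresponding $f_1,f_2$ vanish outside $\Gamma_r$. As $z\to k^2$ they converge in $L^2(\Gamma_r)$ to
\[
2k^2\psi_rg_i+2\nabla\psi_r\cdot\nabla g_i+g_i\Delta\psi_r,\qquad i=1,2.
\]
By \eqref{eq:psi} these limits have norm at most $c_nk(1+(kr)^{-1})^2$. Also
\[
|b_{k^2}(\psi_rg_1,\psi_rg_2)|\leq\|\psi_rg_1\|_{1,k}\|\psi_rg_2\|_{1,k}\leq c_n(1+(kr)^{-1})^2.
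\]
So $|q_{k^2}(g_1,g_2)|$ is bounded by the right side of \eqref{eq:layer}.
\end{proof}

\section{Bounding $\|A_k^{-1}\|$ for most wavenumbers}\label{sec:upper}

The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}
\item A resolvent placed between Hilbert--Schmidt operators obeys a weak-type estimate on the real line (Lemma \ref{lem:weak}).
\item The low-energy part of $J_K$ is Hilbert--Schmidt, with norm controlled by $F(K)-F(2K)$ (Lemma \ref{lem:trace}).
\item The high-energy part of $\cR(z)$ makes a bounded contribution to \eqref{eq:Q}.
\end{enumerate}

\begin{lemma}\label{lem:weak}
Let $B$ be a Hilbert--Schmidt operator from a Hilbert space into $L^2(\Gamma^c)$, and let $M(z):=B^*\cR(z)B$. Then, for $\tau>0$,
\[
m\Big\{x\in\R:\liminf_{\eta\to0^+}\|M(x+\ri\eta)\|>\tau\Big\}\leq\frac{10\|B\|_\HS^2}{\tau}.
\]
\end{lemma}
\begin{proof}
By scaling $B$ we may take $\tau=1$. On $\C_+$, $M$ is holomorphic with values in the trace class. Its trace norm is at most $\|B\|_\HS^2/\ima z$, and $\ima M\geq0$. Standard properties of Fredholm determinants \cite[Ch.~3]{Sim} give
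\[
|\det(I-\ri M)|^2=\det(I+2\,\ima M+M^*M)\geq1+\|M\|^2
\]
and $|\det(I-\ri M(z))|\leq\exp(\|B\|_\HS^2/\ima z)$. Hence $p:=\log|\det(I-\ri M)|$ is harmonic and non-negative, and $yp(\ri y)\leq\|B\|_\HS^2$. Multiply \eqref{eq:poisson}, with $x_0=0$, by $y$ and let $y\to\infty$. This gives $\int_\R p_*\leq\pi\|B\|_\HS^2$. On the set in question $p_*\geq\frac12\log2$, and $2\pi/\log2<10$.
\end{proof}

\begin{lemma}\label{lem:trace}
For every $t>0$,
\[
\|\re^{-L/t^2}J_t\|_\HS^2\leq c_nt^{n-2}\big(F(t)-F(2t)\big).
\]
\end{lemma}
\begin{proof}
The closure of $C^\infty_{0,\Gamma}$ in $H^1_t$ is $\chi+V$, whose element of least norm is the capacitary potential $h:=P_t\chi$. Thus $F(t)=t^{-2}\|h\|_{1,t}^2-|\Gamma|$ and $F(2t)\leq(2t)^{-2}\|h\|^2_{1,2t}-|\Gamma|$. Subtracting,
\begin{equation}\label{eq:Fdiff}
F(t)-F(2t)\geq\tfrac34t^{-2}\|\nabla h\|_{L^2}^2.
\end{equation}

Let $G_0:=(-\Delta+t^2)^{-1}$ on $\R^n$, $G:=\cR(-t^2)$ and $D:=G_0-G$. For $f\in L^2(\R^n)$ we have $(G_0f,v)_{1,t}=(f,v)$ for all $v\in H^1_t$, and $Gf\in V$ satisfies the same equation for $v\in V$. So $Gf=(I-P_t)G_0f$ and $J_t^*f=P_tG_0f=Df$. The kernels of $G$ and $D$ are the integrals of $\re^{-t^2s}p_s$ and $\re^{-t^2s}(p^0_s-p_s)$ over $s>0$. By \eqref{eq:heat} they are symmetric and non-negative, and their sum has integral $t^{-2}$ in each variable.

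Take $\chi$ real and equal to one on a ball about the origin containing $\Gamma$ in its interior, and let $\chi_\rho:=\chi(\cdot/\rho)$ for $\rho\geq1$. Then $D(t^2\chi_\rho-\Delta\chi_\rho)=P_t\chi_\rho=h$. In particular $h\in L^1(\R^n)$. As $\rho\to\infty$, $t^2\chi_\rho-\Delta\chi_\rho\to t^2$ boundedly, so for almost every $x$
\begin{equation}\label{eq:rows}
t^2\int D(x,y)\,\rd y=h(x),\qquad t^2\int G(x,y)\,\rd y=1-h(x).
\end{equation}
Hence $0\leq h\leq1$. Also $\|h\|_{1,t}^2=(h,\chi_\rho)_{1,t}=(h,t^2\chi_\rho-\Delta\chi_\rho)\to t^2\int h$, so
\begin{equation}\label{eq:h1h}
\int h(1-h)\,\rd x=t^{-2}\|\nabla h\|_{L^2}^2.
\end{equation}

Using $2|f(x)f(y)|\leq|f(x)|^2+|f(y)|^2$ and the first identity in \eqref{eq:rows},
\[
\|J_t^*f\|_{1,t}^2=(Df,f)\leq t^{-2}\|h^{1/2}f\|_{L^2}^2 .
\]
Next, $\pi_s(x):=\int p_s(x,y)\,\rd y$ is at most one, and so is non-increasing in $s$ by the semigroup property. With $s_0:=t^{-2}$, the second identity in \eqref{eq:rows} gives
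\[
1-h=t^2\int_0^\infty\re^{-t^2s}\pi_s\,\rd s\geq(1-\re^{-1})\pi_{s_0}.
\]
Combining the last two displays with \eqref{eq:heat},
\begin{align*}
\|J_t^*\re^{-s_0L}\|_\HS^2&\leq t^{-2}\iint h(x)p_{s_0}(x,y)^2\,\rd y\,\rd x\\
&\leq(4\pi)^{-n/2}t^{n-2}\int h\,\pi_{s_0}\,\rd x\leq c_nt^{n-2}\int h(1-h)\,\rd x.
\end{align*}
Now take adjoints, and use \eqref{eq:h1h} and \eqref{eq:Fdiff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Pi$ be the spectral projection of $L$ for $[0,5K^2]$. By the spectral theorem,
\begin{equation}\label{eq:split}
\|\cR(z)-\Pi\cR(z)\Pi\|\leq K^{-2},\qquad z\in\C_+,\ \rea z\leq4K^2,
\end{equation}
and $\|\Pi B\|_\HS\leq\re^5\|\re^{-L/K^2}B\|_\HS$ for every bounded $B$.

Let $X$ be a bounded operator from a Hilbert space into $W_K$, and put $B:=\Pi J_KX$. For $k\in[K,2K]\setminus\Sigma$ we have $k^2+K^2\leq5K^2$ and $\|I-(k^2+K^2)J_K^*J_K\|\leq4$. So \eqref{eq:Q}, \eqref{eq:split} and Lemma \ref{lem:lap} give
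\[
\|X^*Q_K(k^2)X\|\leq29\|X\|^2+25K^4\liminf_{\eta\to0^+}\|B^*\cR(k^2+\ri\eta)B\|.
\]
Apply Lemma \ref{lem:weak} in the variable $x=k^2$, for which $\rd k\leq\rd x/(2K)$. This yields
\begin{equation}\label{eq:X}
\begin{split}
m\big\{k\in[K,2K]\setminus\Sigma:\|X^*Q_K(k^2)X\|>29\|X\|^2+\tau\big\}\qquad\\
\leq125K^3\tau^{-1}\|\Pi J_KX\|_\HS^2.
\end{split}
\end{equation}
By \eqref{eq:norm}, $\|A_{k,k}^{-1}\|_k\leq\|Q_K(k^2)\|$ for $k\geq K$. Thus \eqref{eq:weakA} follows from \eqref{eq:X} with $X=I$ and Lemma \ref{lem:trace}.

For \eqref{eq:weakR}, use \eqref{eq:split} and Lemma \ref{lem:weak} in the same way with $B=\Pi1_S$. By \eqref{eq:heat}, $\|\Pi1_S\|_\HS^2\leq\re^{10}(4\pi)^{-n/2}K^n|S|$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:gen} and \ref{cor:dim}]
For $j\geq0$ let $K_j:=2^jk_0$ and $a_j:=F(K_j)-F(K_{j+1})$. Then $a_j\geq0$ and $\sum_ja_j\leq F(k_0)\leq c_n|\Gamma_{1/k_0}|$. Given numbers $\omega_j>0$, \eqref{eq:weakA} shows that
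\[
\|A_{k,k}^{-1}\|_k\leq29+\omega_jk^{n+1},\qquad k\in[K_j,K_{j+1}],\ j\geq0,
\]
outside a set of measure at most $c_n\sum_ja_j/\omega_j$. This measure is at most $\eps/2$ if every $\omega_j$ equals $c_n'\eps^{-1}|\Gamma_{1/k_0}|$, for a suitable $c_n'$. Since $(a_j)$ is summable, it can also be made at most $\eps/2$ with a sequence $\omega_j\to0$. The union of the two exceptional sets serves for Corollary \ref{cor:gen}.

For Corollary \ref{cor:dim}, take $\tau=C(1+j)^{1+\delta}K_j^{n-1}$ and $S=\Omega\cap B_R$ in \eqref{eq:weakR}. If \eqref{eq:dim} holds, then $a_j=O(K_j^{d-n})$, and we take $\tau=C(1+j)^{1+\delta}K_j^{d+1}$ in \eqref{eq:weakA}. In both cases the exceptional sets have total measure $O(C^{-1}\sum_j(1+j)^{-1-\delta})$, which is at most $\eps/2$ for large $C$. Finally, $1+j=O(\log(2+K_j))$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorems \ref{thm:sharp} and \ref{thm:lip}. Both rest on the following lemma. It says that a quasimode with a large normal derivative on $\Gamma$ makes $A_k^{-1}$ large on a fixed proportion of an interval.

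\begin{lemma}\label{lem:quasi}
Let $0<\sigma\leq\kappa/2$. Suppose that $w\in V$, $\|w\|_{L^2}\leq1$, and
\[
-(\Delta+\kappa^2)w=\phi+f\ \mbox{ in }\R^n,\qquad0\neq\phi\in H^{-1}_\Gamma,\quad\|f\|_{-1,\kappa}\leq\sigma.
\]
Then, for all $k$ in a subset of $(\kappa-\sigma,\kappa+\sigma)$ of measure at least $\sigma/3$,
\[
\|A_{k,k}^{-1}\|_k\geq\frac{\|\phi\|_{-1,\kappa}^2}{144\pi^2\kappa\sigma}.
\]
\end{lemma}
\begin{proof}
Choose $g$ with $\|g\|_{1,\kappa}=1$ and $\langle\phi,g\rangle=\|\phi\|_{-1,\kappa}$; then $g\notin V$. By \eqref{eq:Q}, $\Theta(z):=-q_z(g,g)$ is holomorphic in $\C_+$. If $u$ solves \eqref{eq:bvp}, then
\[
\Theta(z)=-b_z(u,u)=z\|u\|_{L^2}^2-\|\nabla u\|_{L^2}^2,
\]
so $\ima\Theta>0$. Now take $z=z_0:=\kappa^2+\ri\eta$, where $\eta:=\kappa\sigma$. Then
\[
\|u\|_{1,\kappa}^2=\frac{2\kappa^2}{\eta}\ima\Theta(z_0)-\rea\Theta(z_0)\leq\frac{3\kappa}\sigma|\Theta(z_0)|.
\]
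Since $b_{z_0}(u,w)=0$, we have $|b_{\kappa^2}(w,u)|=\eta|(u,w)|\leq\sigma\|u\|_{1,\kappa}$. But $b_{\kappa^2}(w,u)=\langle\phi,g\rangle+\langle f,u\rangle$. Hence $\|\phi\|_{-1,\kappa}\leq2\sigma\|u\|_{1,\kappa}$, and
\begin{equation}\label{eq:Theta}
|\Theta(z_0)|\geq\|\phi\|_{-1,\kappa}^2/(12\kappa\sigma).
\end{equation}

We transfer this bound to the real axis, where $\Theta$ has boundary values almost everywhere on $(0,\infty)$ by Lemma \ref{lem:lap}. The function $-\ri\Theta$ has positive real part. So $p:=\rea((-\ri\Theta)^{-1/2})$ is harmonic, and $|2\Theta|^{-1/2}\leq p\leq|\Theta|^{-1/2}$. By \eqref{eq:poisson},
\[
\int_{\kappa^2-\eta}^{\kappa^2+\eta}|\Theta(x)|^{-1/2}\,\rd x\leq2\sqrt2\,\pi\eta\,|\Theta(z_0)|^{-1/2}.
\]
By Chebyshev's inequality, $|\Theta(x)|\geq|\Theta(z_0)|/(8\pi^2)$ on a subset of $[\kappa^2-\eta,\kappa^2+\eta]$ of measure at least $\eta$. The corresponding $k=\sqrt x$ satisfy $|k-\kappa|<\sigma$ and $k^2\leq\frac32\kappa^2$. They therefore form a set of measure at least $\eta/(3\kappa)=\sigma/3$. For these $k$ we have $\|g\|_{1,k}^2\leq\frac32$, so $\|A_{k,k}^{-1}\|_k\geq\frac23|\Theta(k^2)|$ by \eqref{eq:norm}. The claim follows from \eqref{eq:Theta}.
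\end{proof}

\subsection{Obstacles made of many resonators}

\begin{definition}[Resonator]
A compact set $T\subset(-\rho,\rho)^n$ is a \emph{$(\rho,\beta,\eps)$-resonator} if there is $w\in\widetilde H^1(T^c)$, with compact support in $(-\rho,\rho)^n$ and $\|w\|_{L^2}\leq1$, such that
\[
-(\Delta+1)w=\phi+f,\qquad\phi\in H^{-1}_T,\quad\|\phi\|_{-1,1}\geq\beta,\quad\|f\|_{-1,1}\leq\eps.
\]
\end{definition}

\begin{lemma}\label{lem:reson}
\emph{(a)} There are $\rho,\beta>0$ such that, for every $\eps>0$, the boundary of a certain cube, with a small aperture, is a $(\rho,\beta,\eps)$-resonator.

\emph{(b)} Let $n-2<d'<n$. There are $C,\beta,\gamma>0$ and a self-similar Cantor dust of dimension $d'$ such that, for all large $N\in\N$, some union of at most $(4N)^n$ translates of this dust is a $(CN,\beta,C\re^{-\gamma N})$-resonator.
\end{lemma}
\begin{proof}
(a) Let $Q$ be the cube of side $\pi\sqrt n$ centred at $0$, whose first Dirichlet eigenvalue is $1$. Let $w$ be the normalised eigenfunction, extended by zero. Then $-(\Delta+1)w$ is the non-zero measure on $\partial Q$ whose density is the outward normal derivative of $w$. Remove from one face a small relatively open ball to obtain $T$. Let $\phi$ and $f$ be the parts of the measure on $T$ and on the aperture. By the trace theorem, $\|f\|_{-1,1}\to0$ as the aperture shrinks, and so $\|\phi\|_{-1,1}$ has a positive limit.

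(b) Let $Q_0:=(0,1)^n$, and let $\cC\subset Q_0$ be the product of $n$ copies of a self-similar Cantor set in $(0,1)$ of dimension $d'/n$. There is $\mu_0>0$ such that
\[
\mu_0\|u\|_{L^2(Q_0)}^2\leq\|\nabla u\|_{L^2(Q_0)}^2
\]
for all $u\in C^\infty(\overline{Q_0})$ that vanish on $\cC$. Otherwise a sequence of such functions would converge in $H^1(Q_0)$ to a non-zero constant. That is impossible: $\cC$ is a $d'$-set with $d'>n-2$, so the trace map from $H^1$ to $L^2(\cC,\mathcal H^{d'})$ is bounded \cite[Thm.~1]{Jon}.

Choose $a\in\N$ with $n\pi^2/(2a)^2<\mu_0$, and put $Q:=(-a,a)^n$. Let $T_\infty$ be the union of those translates $l+\cC$, $l\in\mathbb Z^n$, that lie outside $Q$. Summing over unit cells,
\begin{equation}\label{eq:gap}
\mu_0\|u\|_{L^2(\R^n\setminus Q)}^2\leq\|\nabla u\|_{L^2}^2,\qquad u\in\widetilde H^1(T_\infty^c).
\end{equation}
A singular Weyl sequence for the Dirichlet Laplacian of $T_\infty^c$ tends to zero in $L^2(Q)$, by Rellich's theorem. So \eqref{eq:gap} confines the essential spectrum to $[\mu_0,\infty)$. Since $Q\subset T_\infty^c$, there is an eigenvalue $\mu\in(0,\mu_0)$. Let $w_\infty$ be a real normalised eigenfunction. The distribution $\phi_\infty:=-(\Delta+\mu)w_\infty\in H^{-1}(\R^n)$ is supported in $T_\infty$. It is non-zero, because the free Laplacian has no eigenvalues.

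We now use Agmon's argument for exponential decay. Fix $\gamma>0$ with $\gamma^2<\mu_0-\mu$, and let $\varphi:=\exp(\gamma\min(|x|,s))$. Testing the eigenvalue equation with $\varphi^2w_\infty$ gives
\[
\|\nabla(\varphi w_\infty)\|_{L^2}^2=\mu\|\varphi w_\infty\|_{L^2}^2+\|w_\infty\nabla\varphi\|_{L^2}^2\leq(\mu+\gamma^2)\|\varphi w_\infty\|_{L^2}^2.
\]
With \eqref{eq:gap}, this bounds $\varphi w_\infty$ in $H^1$ uniformly in $s$. Hence $\re^{\gamma|x|}w_\infty$ and $\re^{\gamma|x|}\nabla w_\infty$ are square integrable.

Let $\zeta\in C_0^\infty((-2,2)^n)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on $[-1,1]^n$, and put $\zeta_N:=\zeta(\cdot/N)$. Set $T:=T_\infty\cap(-2N,2N)^n$, $w:=\zeta_Nw_\infty$ and $\phi:=\zeta_N\phi_\infty$. Then $\phi\to\phi_\infty$ in $H^{-1}$ as $N\to\infty$, and
\[
f:=-(\Delta+\mu)w-\phi=-2\nabla\zeta_N\cdot\nabla w_\infty-w_\infty\Delta\zeta_N
\]
is $O(\re^{-\gamma N})$ in $L^2$. Dilation by $\sqrt\mu$ completes the proof.
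\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We begin with a construction common to both parts. For $j\in\N$ let $K_j\geq2$, with $K_{j+1}\geq2K_j$, let $M_j\in\N$, and let $T_j$ be a $(\rho_j,\beta,(2K_jM_j)^{-1})$-resonator. Suppose that $s_j:=4\rho_jM_j^{1/n}/K_j$ is summable, and put
\[
Z_j:=\Big(\sum_{i>j}s_i,\sum_{i\geq j}s_i\Big)\times(0,s_j)^{n-1}.
\]
These cubes are disjoint and accumulate only at $0$. Each $Z_j$ contains $M_j$ disjoint open cubes of side $2\rho_j/K_j$, which we call cells. At the centre of the $i$th cell place a copy of $\kappa_{ij}^{-1}T_j$, where
\[
\kappa_{ij}:=K_j\big(1+(i-\tfrac12)/M_j\big),\qquad1\leq i\leq M_j.
\]
Let $\Gamma=O$ be the compact set formed by all these copies and the point $0$.

Let $w,\phi,f$ belong to $T_j$, and let $\kappa=\kappa_{ij}$. The function $\kappa^{n/2}w(\kappa\,\cdot)$, translated to its cell, has compact support in that cell, and so lies in $V$. Applying $-(\Delta+\kappa^2)$ to it gives two terms, whose $H^{-1}_\kappa$ norms are $\kappa\|\phi\|_{-1,1}\geq\kappa\beta$ and $\kappa\|f\|_{-1,1}\leq1/M_j$. Thus Lemma \ref{lem:quasi} applies with $\sigma=1/M_j$. The $M_j$ intervals $(\kappa_{ij}-\sigma,\kappa_{ij}+\sigma)$ are disjoint subsets of $(K_j,2K_j)$. So for each $j$ there is $E_j\subset(K_j,2K_j)$ such that
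\begin{equation}\label{eq:Ej}
m(E_j)\geq\frac13,\qquad\|A_{k,k}^{-1}\|_k\geq\frac{\beta^2}{144\pi^2}K_jM_j\quad\mbox{for }k\in E_j.
\end{equation}

(i) Use Lemma \ref{lem:reson}(a). Let $K_j\geq2^j$ be increasing powers of two such that $\omega(k)\leq2^{-jn}/j$ for $k\geq K_j$, and let $M_j:=(2^{-j}K_j)^n$. Then $s_j=4\rho2^{-j}$. On $E_j$ we have $K_jM_j\geq2^{-n-1}j\,\omega(k)k^{n+1}$, so \eqref{eq:Ej} gives the lower bound.

To see that $O^c$ is connected, join two points outside the closed perforated cubes, both different from $0$, by a path avoiding $0$. The path meets finitely many of these cubes, and can be diverted round each within its cell. The inside of each cube is reached through its aperture.

(ii) Fix $d'\in(n-2,d)$, and put $K_j:=2^j$ and $M_j:=\lceil K_j^dj^{-n}\rceil$. Use Lemma \ref{lem:reson}(b) with $N$ a sufficiently large fixed multiple of $j$. Then $\rho_j=O(j)$ and $M_j\rho_j^n=O(K_j^d)$, so $s_j\leq CK_j^{d/n-1}$ is summable. The lower bound again follows from \eqref{eq:Ej}.

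The projections of $O$ on the coordinate axes have measure zero. So the hyperplanes $\{x_1=c\}$ and $\{x_2=c\}$ that miss $O$ have a dense and connected union, and $O^c$ is connected.

It remains to cover $O$ by balls of radius $r<1$. We divide the indices $j$ into three groups.
\begin{itemize}
\item Suppose that $K_j\leq1/r$. The set $O\cap Z_j$ consists of $O(K_j^d)$ dusts with diameters comparable to $1/K_j$, so $O(K_j^{d-d'}r^{-d'})$ balls cover it. The sum over these $j$ is $O(r^{-d})$.
\item Suppose that $K_j>1/r$ and $K_j^{d/n-1}\geq r$. Then $O(K_j^{d-n}r^{-n})$ balls cover $Z_j$. The sum is again $O(r^{-d})$.
\item The remaining $Z_j$ lie within distance $O(r)$ of $0$, so $O(1)$ balls cover them all.\qedhere
\end{itemize}
\end{proof}

\subsection{A Lipschitz obstacle}

The obstacle for Theorem \ref{thm:lip} has a sector-shaped cavity that is open at its tip, where whispering gallery modes are exponentially small. Write points of $\R^n$ as $(r\cos\theta,r\sin\theta,y)$, with $y\in\R^{n-2}$. When $n=2$, the variable $y$ and the parameters $b,l$ below are absent. For $\alpha\in[2,3]$ and $b\in[1,2]^{n-2}$ let
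\begin{align*}
Z&:=\{0<r<1,\ 0<\theta<\pi/\alpha,\ 0<y_s<\pi/b_s\mbox{ for all }s\},\\
O&:=\{1/100\leq r\leq2,\ -1\leq\theta\leq2,\ -1\leq y_s\leq4\mbox{ for all }s\}\setminus Z.
\end{align*}
In the coordinates $(r,\theta,y)$, which are smooth near $O$, this is a box with a rectangular pit in the interior of one face. So $O$ is the closure of a Lipschitz domain. Its complement $\Omega$ is connected and contains $Z$. Also $\partial Z\cap\{r\geq1/100\}\subset\partial O$, and $Z\subset B_{R_\Gamma}$.

For $K=2^i$, $i\in\N$, let $I_K$ be the set of the $K^n$ integer vectors $(p,q,l)$ with $K<p\leq2K$, $1\leq q\leq K$, and $K<l_s\leq2K$ for all $s$. To each we attach
\[
\nu:=\alpha p,\qquad j:=j_{\nu,q},\qquad\kappa:=\Big(j^2+\sum_sb_s^2l_s^2\Big)^{1/2},
\]
where $j_{\nu,q}>\nu$ is the $q$th positive zero of the Bessel function $\mathrm J_\nu$. In the rest of this section, $c$ and $C$ are positive constants depending only on $n$, and $K$ is large.

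The function $\sqrt x\,\mathrm J_\nu(x)$ solves $u''+(1-(\nu^2-\frac14)x^{-2})u=0$. By Sturm comparison its zeros are more than $\pi$ apart, and each open interval of length $4$ in $[2\nu,\infty)$ contains one. Hence $j\leq2\nu+4q$, and
\begin{equation}\label{eq:sizes}
2K<\nu\leq6K,\qquad\nu<j\leq4\nu,\qquad2K<\kappa\leq CK.
\end{equation}
We first choose the parameters so that many of the numbers $\kappa$ are well separated.

\begin{lemma}\label{lem:sep}
There are $\alpha$, $b$ and a set $\mathcal G\subset\N$, with $\sum_{i\in\mathcal G}1/i=\infty$, that have the following property. If $K=2^i$ with $i\in\mathcal G$, then at least $cK^n$ elements of $I_K$ have values of $\kappa$ at mutual distances exceeding $2K^{-n}$.
\end{lemma}
\begin{proof}
Choose $(\alpha,b)$ uniformly at random. We claim that, for distinct $(p,q,l)$ and $(p',q',l')$ in $I_K$, the event $|\kappa-\kappa'|\leq K^{-n}$ has probability at most $CK^{-n}$. On this event $|\kappa^2-\kappa'^2|\leq CK^{1-n}$.

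If $l_s\neq l_s'$ for some $s$, then $\kappa^2-\kappa'^2$ is monotone in $b_s$, with derivative at least $4K$ in modulus. The claim follows in this case.

If $l=l'$, the event implies $|j-j'|\leq CK^{-n}$. This is impossible when $p=p'$, so assume that $p>p'$. Watson's formula \cite[\S15.6]{Wat} states that
\[
\frac{\partial j_{\nu,q}}{\partial\nu}=2j_{\nu,q}\int_0^\infty\mathrm K_0(2j_{\nu,q}\sinh t)\,\re^{-2\nu t}\,\rd t,
\]
where $\mathrm K_0$ is the modified Bessel function. Thus $\alpha\,\partial j/\partial\alpha=\Psi(\nu,j)$, where
\[
\Psi(\nu,j):=j\int_0^\infty\mathrm K_0(a)\,\re^{-t}\,\rd t,\qquad a:=2j\sinh(t/(2\nu)).
\]
Regard $(\nu,j)$ as independent variables in $[2K,6K]\times[2K,24K]$. There $a\geq t/3$, and $a\leq24$ when $t\leq1$. The functions $\mathrm K_0$ and $\mathrm K_1=-\mathrm K_0'$ are positive and decreasing, $\mathrm K_0$ is integrable, and $a\mathrm K_1(a)\leq1$. Therefore
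\begin{align*}
\partial_\nu\Psi&=\frac{j^2}{\nu^2}\int_0^\infty\mathrm K_1(a)\cosh(t/(2\nu))\,t\re^{-t}\,\rd t\geq c,\\
|\partial_j\Psi|&=\Big|\int_0^\infty\big(\mathrm K_0(a)-a\mathrm K_1(a)\big)\re^{-t}\,\rd t\Big|\leq C.
\end{align*}
Since $\nu-\nu'\geq2$, the difference $Y(\alpha):=j-j'$ satisfies $\alpha Y'\geq2c-C|Y|$. So there is $c_1>0$, depending only on $n$, with $Y'\geq c_1$ wherever $|Y|\leq c_1$. In particular, $Y$ can cross levels in $[-c_1,c_1]$ only upwards. Hence $\{\alpha:|Y|\leq CK^{-n}\}$ is an interval of length at most $2CK^{-n}/c_1$. The claim is proved.

Let $N_K$ count the ordered pairs in $I_K$, equal pairs included, with $|\kappa-\kappa'|\leq K^{-n}$. By the claim, there are $C_0$ and $i_0$ such that $N_K$ has mean at most $C_0K^n$ for $i\geq i_0$. Let $\mathcal G$ be the set of $i\geq i_0$ with $N_K\leq2C_0K^n$. Each $i\geq i_0$ lies in $\mathcal G$ with probability at least $\frac12$. So the ratios
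\[
\sum_{i\in\mathcal G,\ i\leq N}\frac1i\ \Big/\sum_{i_0\leq i\leq N}\frac1i\ \in[0,1]
\]
have mean at least $\frac12$. By dominated convergence they cannot tend to zero for every $(\alpha,b)$ as $N\to\infty$. Thus $\sum_{i\in\mathcal G}1/i=\infty$ for some $(\alpha,b)$, which we fix.

For $i\in\mathcal G$, the Cauchy--Schwarz inequality shows that at least $K^{2n}/N_K\geq K^n/(2C_0)$ of the intervals $[uK^{-n},(u+1)K^{-n})$, $u\in\mathbb Z$, contain some $\kappa$. Keep those with $u$ in the most frequent residue class modulo $3$, and pick one $\kappa$ from each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Take $\alpha$, $b$ and $\mathcal G$ from Lemma \ref{lem:sep}. For $(p,q,l)\in I_K$, the function
\[
v:=U(r,y)\sin(\nu\theta),\qquad U(r,y):=c_*\mathrm J_\nu(jr)\prod_s\sin(b_sl_sy_s),
\]
is a Dirichlet eigenfunction of $Z$ with eigenvalue $\kappa^2$. Choose $c_*>0$ so that $\|v\|_{L^2(Z)}=1$. With $Z_0:=(0,1)\times\prod_s(0,\pi/b_s)$, we then have
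\begin{equation}\label{eq:U}
\int_{Z_0}U^2\,r\,\rd r\,\rd y=\frac{2\alpha}\pi,\qquad\int_{Z_0}|\nabla_{r,y}U|^2\,r\,\rd r\,\rd y\leq\frac{2\alpha}\pi\kappa^2.
\end{equation}

We use three standard facts \cite[\S\S10.6, 10.14, 10.19]{NIST}: $\mathrm J_\nu(\nu)\geq c\nu^{-1/3}$; $2\mathrm J_\nu'=\mathrm J_{\nu-1}-\mathrm J_{\nu+1}$; and $|\mathrm J_\mu(x)|\leq\min\{1,(\re x/(2\mu))^\mu\}$ for $\mu,x>0$. They show that $|\mathrm J_\nu'|\leq1$, so that $\mathrm J_\nu\geq c\nu^{-1/3}$ on an interval of length $c\nu^{-1/3}$ ending at $\nu$. Thus $\int_0^j\mathrm J_\nu(x)^2x\,\rd x\geq c$, and $c_*\leq CK$. Together with \eqref{eq:sizes}, they also show that $|\mathrm J_\mu(jr)|\leq2^{-\mu}$ for $|\mu-\nu|\leq1$ and $r\leq1/25$. Therefore
\begin{equation}\label{eq:tip}
|U|+|\partial_rU|\leq CK^24^{-K}\leq C2^{-K},\qquad r\leq1/25.
\end{equation}

Fix a smooth function $\zeta(r)\in[0,1]$ that vanishes for $r\leq1/50$ and equals one for $r\geq1/25$. Let $w:=1_Z\zeta v\in\widetilde H^1(Z)\subset V$. By Green's formula, $-(\Delta+\kappa^2)w=\phi+f$. Here $\phi\in H^{-1}_{\partial O}\subset H^{-1}_\Gamma$ is the measure on $\partial Z$ whose density is $\zeta$ times the outward normal derivative of $v$, and $f:=-1_Z(2\zeta'\partial_rv+v\Delta\zeta)$. By \eqref{eq:tip}, $\|f\|_{L^2}\leq C2^{-K}$ and $\frac12\leq\|w\|_{L^2}\leq1$.

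To bound $\phi$ from below, let $g:=\zeta U\max(0,1-\nu|\theta|)$ for $(r,y)\in Z_0$ and $|\theta|\leq\pi$, and let $g:=0$ elsewhere. This is a Lipschitz function, and it vanishes on every face of $Z$ except $\theta=0$. By \eqref{eq:sizes}--\eqref{eq:tip},
\[
\|g\|_{1,\kappa}^2\leq CK^2/\nu\leq CK,\qquad|\langle\phi,g\rangle|=\nu\int_{Z_0}\zeta^2U^2r^{-1}\,\rd r\,\rd y\geq cK.
\]
Hence $\|\phi\|_{-1,\kappa}^2\geq cK$.

Now fix $\eps\in(0,1)$. Let $K=2^i$ with $i\in\mathcal G$ large, depending on $\eps$, and put $\sigma:=\eps K^{-n}/i$. Lemma \ref{lem:quasi} gives
\[
\|A_{k,k}^{-1}\|_k\geq c/\sigma\geq c\eps^{-1}k^n\log k
\]
on a subset of $(\kappa-\sigma,\kappa+\sigma)$ of measure at least $\sigma/3$. Moreover, $w$ has compact support, so it is the outgoing Dirichlet solution in $\Omega$ at wavenumber $k$ with source $(\kappa^2-k^2)w+f$. Thus, throughout this interval,
\[
C_{k,R}(\Omega)\geq\frac{c}{K\sigma+2^{-K}}\geq c\eps^{-1}k^{n-1}\log k.
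\]
For the $cK^n$ values of $\kappa$ given by Lemma \ref{lem:sep}, these intervals are disjoint. So both bounds hold on a subset of $[K,CK]$ of measure at least $c\eps/i$. The intervals $[2^i,C2^i]$ have bounded overlap and $\sum_{i\in\mathcal G}1/i=\infty$. Both bounds therefore hold on a set of infinite measure. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Standard norms and the single-layer BIO}\label{sec:slp2}

It remains to prove the results of \S\ref{sec:slp}. The projection $P_K$ may have large norm as a map from $H^1_1$ to $W_K$. However, it is the sum of a uniformly bounded operator and one with a controlled Hilbert--Schmidt norm, and this is enough for \eqref{eq:X}.

\begin{proof}[Proof of Proposition \ref{prop:std}]
Let $S:=\Gamma\cup\Gamma_{1/K}$ and $\Lambda:=K^n\ell_n(K)|S|$. Since $S$ contains a ball of radius $1/K$, we have $1\leq c_n\Lambda$. Let $X$ be $P_K$, regarded as a map from $H^1_1$ to $W_K$. By \eqref{eq:norm}, $\|A_{1,k}^{-1}\|_1=\|X^*Q_K(k^2)X\|$.

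For $g\in H^1(\R^n)$, define $g_K$ by $\hat g_K:=1_{\{|\xi|\leq K\}}\hat g$. Then $X=X_1+X_2$, where
\[
X_1g:=P_K(g-g_K),\qquad X_2g:=P_K(\psi_{1/K}g_K).
\]
Plancherel's theorem gives $\|X_1\|\leq\sqrt2$. By \eqref{eq:psi},
\[
\|X_2g\|_{1,K}^2\leq c_n\int_S\big(|\nabla g_K|^2+K^2|g_K|^2\big)\,\rd x.
\]
For each $x$, the functionals $g\mapsto Kg_K(x)$ and $g\mapsto\partial_ig_K(x)$ on $H^1_1$ have squared norm at most
\[
(2\pi)^{-n}K^2\int_{|\xi|\leq K}\frac{\rd\xi}{1+|\xi|^2}\leq c_nK^n\ell_n(K).
\]
Summing over an orthonormal basis of $H^1_1$ gives $\|X_2\|_\HS^2\leq c_n\Lambda$. Hence $\|X\|^2\leq c_n\Lambda$. By Lemma \ref{lem:trace} and the bound $F(K)\leq c_n|S|$,
\[
\|\Pi J_KX\|_\HS\leq\sqrt2\,\|\Pi J_K\|_\HS+K^{-1}\|X_2\|_\HS\leq c_nK^{-1}\Lambda^{1/2}.
\]
If $\tau\geq58\|X\|^2$, then \eqref{eq:X}, with $\tau/2$ in place of $\tau$, bounds the measure in question by $c_nK\Lambda/\tau$. For smaller $\tau$ this bound is trivial, since the measure is at most $K$.
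\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Sk}]
In both geometries, $S_k$ is obtained from $A_{1,k}$ by composing with the trace map and its adjoint, which are isomorphisms independent of $k$ \cite[\S\S6--7]{CWS}. So $\|S_k^{-1}\|$ and $\|A_{1,k}^{-1}\|_1$ are comparable, uniformly for $k\notin\Sigma$. Also $|\Gamma\cup\Gamma_{1/K}|=O(1/K)$ for $K\geq k_0$. Apply Proposition \ref{prop:std} with $K=2^jk_0$ and $\tau=C(1+j)^{1+\delta}K^n\ell_n(K)$, and sum over $j\geq0$ as in the proof of Corollary \ref{cor:dim}. This gives the upper bound. The lower bound follows from Theorem \ref{thm:lip}, because $\|A_{1,k}^{-1}\|_1\geq\|A_{k,k}^{-1}\|_k$ for $k\geq1$ by \eqref{eq:norm}.
\end{proof}

\end{document}
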